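\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title{Monotone Boolean functions whose input bits\\
are as unlikely to be read as possible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We construct a balanced monotone Boolean function of $n$ bits, and a
randomized algorithm that evaluates it without error, such that on a
uniformly random input each bit is read with probability $O(n^{-1/3})$.
This removes the factor $\log n$ from a theorem of Benjamini, Schramm and
Wilson and matches their lower bound. When $n$ is a power of $3$ the
function is transitive, so the $n^{2/3}$ lower bound of O'Donnell, Saks,
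Schramm and Servedio on average query complexity is sharp up to a
constant. We also find the optimum for unbalanced monotone functions: for
those equal to $1$ with probability $2^{-\beta}$, where $\beta=1,\dots,n$,
it is $\Theta(n^{-1/3}\beta^{-2/3})$.
\end{abstract}

\section{Results}

Consider a randomized algorithm that reads the bits of $x\in\{0,1\}^n$ one
at a time and outputs the value $f(x)\in\{0,1\}$. Call it \emph{zero-error}
if it is correct for every input and every outcome of its coins. Let
$\delta_i$ be the probability that it reads $x_i$ when $x$ is uniformly
random. Its \emph{revealment} is $\delta=\max_i\delta_i$. What is the least
revealment of a zero-error algorithm for a monotone function, and how does
the answer depend on $\Pr[f=1]$?

For \emph{balanced} functions, those with $\Pr[f=1]=1/2$, Benjamini,
Schramm and Wilson \cite{BSW} placed the answer between $n^{-1/3}$ and
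$O(n^{-1/3}\log n)$. They reached $O(n^{-1/3})$ only with an algorithm that
errs with small constant probability. These are the bounds recorded in
\cite[Chapter VIII]{GS}, and we know of no later improvement.

The question is also one about query complexity. A function is
\emph{transitive} if it is invariant under a transitive group of
permutations of its bits. As noted in \cite{BSW}, applying a random element
of the group to the input turns an algorithm that reads $\Delta$ bits on
average into one with revealment $\Delta/n$. O'Donnell, Saks, Schramm and
Servedio \cite{OSSS} proved that if the bits independently equal $1$ with
probability $p$, and $f$ is monotone, transitive and balanced for this
measure, then every zero-error algorithm has
\begin{equation}\label{eq:transitive}
\Delta\ge n^{2/3}\big/\bigl(4p(1-p)\bigr)^{1/3}.
\end{equation}
Our constructions show that neither lower bound is missing a logarithm.

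\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ for which the following hold.
\begin{enumerate}
\item For every $n=3^N$ there is a balanced monotone transitive function of
$n$ bits that has a zero-error algorithm with $\delta\le Cn^{-1/3}$.
\item For all integers $1\le\beta\le n$ there is a monotone function of $n$
bits with $\Pr[f=1]=2^{-\beta}$ that has a zero-error algorithm with
$\delta\le Cn^{-1/3}\beta^{-2/3}$.
\item Let $s\ge1$ be an integer, $n=s3^N$ and $p=1-2^{-1/s}$. For bits of
bias $p$ there is a balanced monotone transitive function of $n$ bits that
has a zero-error algorithm with $\Delta\le Cn^{2/3}p^{-1/3}$.
\end{enumerate}
\end{theorem}

In \cite[Section 2.3]{OSSS} the possibility is raised that the factor
$\log^{1/3}n$ in the bound of Chakrabarti and Khot \cite{CK} for graph
properties holds for all monotone transitive functions. Part 1 rules this
out for the average cost $\Delta$ in \eqref{eq:transitive}. It does not
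address worst-case inputs.

The lower bounds of \cite{BSW} are stated in terms of the variance of $f$,
so they decay exponentially in $\beta$. In Sections~\ref{sec:lower}
and~\ref{sec:monotone} we replace this by polynomial decay.

\begin{theorem}\label{thm:lower}
Let $f$ be a nonconstant Boolean function of $n$ bits whose less likely
value has probability $2^{-\beta}$, where $\beta\ge1$ is real.
\begin{enumerate}
\item Every zero-error algorithm for $f$ has
$\delta\ge(160\,n\beta)^{-1/2}$.
\item If $f$ is monotone, every zero-error algorithm for $f$ has
$\delta\ge\frac1{20}n^{-1/3}\beta^{-2/3}$.
\end{enumerate}
\end{theorem}

Thus for monotone functions the least revealment is
$\Theta(n^{-1/3}\beta^{-2/3})$, all the way from balanced functions
($\beta=1$) to the AND function ($\beta=n$). We do not settle the
nonmonotone case. There the gap of $\sqrt{\log n}$ in \cite{BSW} remains,
and for general $\beta$ part 1 of Theorem~\ref{thm:lower} is sharp up to a
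factor $O(\sqrt{\log(2n/\beta)})$.

\section{Constructions}

We take two ideas from \cite{BSW}: the use of critical directed percolation
on a butterfly-like graph, and the exploration of it from a sparse random
set of vertices, which we call a seed. On $n$ bits such an exploration
costs $O(n^{2/3})$ reads, but an unlucky seed gives the wrong answer. The
logarithm in \cite{BSW} is the price of starting from an entire layer of
the graph instead.

We let the input choose the seed, so that the outcome of the exploration is
correct by definition. The bits that make this choice must themselves be
unlikely to be read, and the choice must be monotone. We therefore split
the input into thirds, let each third recursively elect a few vertices,
explore from seeds attached to those vertices, and take the majority of the
three outcomes. Two outcomes usually agree, and then the third is not
needed. The cost behaves like the solution of $T(n)=2T(n/3)+O(n^{2/3})$,
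which is $O(n^{2/3})$ because $2<3^{2/3}$. Evaluating two random children
first is the standard algorithm for recursive majority (see \cite{SW}), and
the same structure is known as a hierarchical quorum system
\cite{Kumar,NW}.

Until Section~\ref{sec:other}, $n=3^N$ and $N$ is large. For bounded $N$
the majority function will do. The letters $c,C$ denote positive absolute
constants, and $C_q$ depends only on the positive integer $q$. Their values
may change from line to line. We write $\|\cdot\|_q$ for the $L^q$ norm.

\subsection{Directed percolation on a tower of groups}

Let $P=3^b$ be the least power of $3$ that is at least $10N^3$. In the ring
$\F_3[X]/(X^P-1)=\F_3[X]/(X-1)^P$, let $V_d$ be the ideal generated by
$e_d=(X-1)^{P-d}$. Then $V_d\subset V_{d+1}$, and
$e_d,Xe_d,\dots,X^{d-1}e_d$ is a basis of $V_d$. Since $X$ is invertible,
any $d$ consecutive terms of the sequence $X^te_d$ form a basis. For
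$b\le k\le N$ let $G_k$ be the group $V_{k-b}\rtimes\Z_P$, with product
\[
(h,t)(h',t')=(h+X^th',\,t+t').
\]
Thus $|G_k|=3^k$ and $G_k\subset G_{k+1}$. We index the input bits by
$G=G_N$, which acts on inputs by $(gx)_u=x_{g^{-1}u}$.

Fix a \emph{scale} $k$ with $N/25\le k<N$, and set
\[
m=3^k,\qquad d=k-b,\qquad w=\lfloor m^{1/3}/100\rfloor,\qquad W=20w.
\]
Uniformly in $k$ we have $P=m^{o(1)}$, and so $W\ge P$ and
$2^d\ge m^{0.6}$. The graph at scale $k$ has vertex set $G$ and edges
\[
(h,t)\to(h,t+1),\qquad (h,t)\to(h+X^te_d,\,t+1).
\]
These are right multiplications by two elements of $G_k$. Hence all
in-degrees and out-degrees are $2$, left multiplication by $G$ preserves
the graph, and no edge leaves a left coset of $G_k$. We call these cosets
\emph{districts}.

\begin{lemma}\label{lem:walk}
Distinct directed walks with the same start and the same length
$\ell\le d$ have distinct ends. A uniformly random directed walk of length
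$\ell$ from a given vertex ends at any specified vertex with probability at
most $2^{-d}$ if $\ell\ge d$, and at most $2P/m$ if $\ell\ge P$.
\end{lemma}
\begin{proof}
A walk from $(h,t)$ adds $\sum_{i<\ell}\epsilon_iX^{t+i}e_d$ to $h$, where
$\epsilon_i\in\{0,1\}$ records its $i$th step. Linear independence gives
the first claim, and conditioning on all but the last $d$ steps gives the
second. A nontrivial character of $V_d$ equals a primitive cube root of
unity $\omega$ on at least one of any $d$ consecutive terms $X^{t+i}e_d$,
and $|1+\omega|/2=1/2$. So for $\ell\ge P$ its expectation at the random
sum has modulus at most $2^{-\lfloor P/d\rfloor}\le3^{-d}$. By Fourier
inversion, each value of the sum has probability at most
$2\cdot3^{-d}=2P/m$.
\end{proof}

A vertex $u$ is \emph{open} if $x_u=1$. A \emph{short path} is a directed
path with at most $W$ vertices, all distinct, and it is open if all its
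vertices are. Let $\Out(S)$ be the set of ends of open short paths that
start in $S$, and let $\In(v)$ be the set of starts of open short paths
that end at $v$.

Let $Y$ be the total size of the first $W$ generations of a branching
process with $\mathrm{Binomial}(2,1/2)$ offspring, the root being the first
generation. In a breadth-first search each vertex has at most two unread
neighbours in the direction of the search, each open with probability
$1/2$. So $Y$ stochastically dominates $|\In(v)|$, and for fixed $S$ the
sum of $|S|$ independent copies of $Y$ dominates $|S\cup\Out(S)|$.

\begin{lemma}\label{lem:branch}
We have $\E\min(Y,w^2)\le5w$, $\ \E e^{Y/W^2}\le1+4/W$, and
$\E Y^2\le8W^3$.
\end{lemma}
\begin{proof}
The probability $\pi_i$ that generation $i$ is nonempty satisfies
$\pi_{i+1}=\pi_i-\pi_i^2/4$. Hence $1/\pi_{i+1}\ge1/\pi_i+1/4$ and
$\pi_{w+1}\le4/w$. Each generation has mean size $1$, so
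$\E\min(Y,w^2)\le w+w^2\pi_{w+1}\le5w$.

Let $\psi_i=\ln\E e^{Y_i/W^2}$, where $Y_i$ is the size of the first $i$
generations. Then $\psi_0=0$ and
\[
\psi_{i+1}=W^{-2}+2\ln\frac{1+e^{\psi_i}}2\le W^{-2}+\psi_i+\psi_i^2/4 .
\]
By induction $\psi_i\le2i/W^2$ for $i\le W$, so
$\E e^{Y/W^2}\le e^{2/W}\le1+4/W$. The last claim follows from
$e^y\ge1+y^2/2$ for $y\ge0$.
\end{proof}

Call $v$ \emph{rich} if $|\In(v)|\ge w^2$.

\begin{lemma}\label{lem:rich}
A given vertex is rich with probability between $c/w$ and $5/w$.
\end{lemma}
\begin{proof}
The upper bound is Markov's inequality for $\min(Y,w^2)$. For the lower
bound we first show that $\E|\Out(\{u\})|\ge0.4\,W$.

Fix a length $0\le\ell<W$. A walk can return to a vertex only after a
multiple of $P$ steps. By Lemma~\ref{lem:walk}, a random walk of length
$\ell$ therefore repeats a vertex with probability at most
$W\cdot(W/P)\cdot2P/m=o(1)$. So the expected number of open short paths
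$\gamma=(\gamma_0,\dots,\gamma_\ell)$ from $u$ is $1/2-o(1)$.

Say that $\gamma$ is \emph{duplicated} if another open short path has the
same two ends. Follow the other path from its first departure from $\gamma$
until it next meets $\gamma$. This gives an open detour of some length
$a'$ from $\gamma_i$ to $\gamma_{i+a}$, with $1\le a,a'<W$. Its first edge
is not that of $\gamma$, and its $a'-1$ interior vertices are off $\gamma$.
A given path and detour are both open with probability
$2^{-\ell}2^{-a'}$, which is also the probability that two independent
random walks trace them. The expected number of duplicated open paths of
length $\ell$ is thus at most $W\sum_{a,a'}\kappa(a,a')$. Here
$\kappa(a,a')$ is the probability that independent walks of lengths $a$ and
$a'$ from one vertex have different first steps and the same end.

Now $\kappa(a,a')=0$ unless $a\equiv a'\pmod P$. By Lemma~\ref{lem:walk},
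the terms with $a=a'<P$ sum to at most $P2^{-d}$. There are at most
$2W^2/P$ other nonzero terms, each at most $2P/m$. Therefore
\[
W\sum_{a,a'}\kappa(a,a')\le WP2^{-d}+4W^3/m\le o(1)+4/125 .
\]
For each $\ell$ there are on average at least $0.4$ open paths that are not
duplicated, and all such paths have different ends. This proves
$\E|\Out(\{u\})|\ge0.4\,W=8w$.

Since $\sum_v|\In(v)|=\sum_u|\Out(\{u\})|$, symmetry gives
$\E|\In(v)|\ge8w$. By Lemma~\ref{lem:branch}, the event that $v$ is not
rich contributes at most $5w$ to this mean. The Cauchy--Schwarz inequality
then gives $(3w)^2\le8W^3\Pr[v\text{ is rich}]$.
\end{proof}

\subsection{Leaders and seeds}

A district has on average about $m^{2/3}$ rich vertices. We thin them by a
monotone rule that uses bits outside the district. Let $\mu$ be the least
integer with $2^\mu\ge30m/w$, so that $2^\mu=\Theta(m^{2/3})$ and
$\mu\le1.1N$. Put
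\[
\Sigma=\{i+2\mu i^2:0\le i<\mu\},\qquad
M(v)=\{v\,(0,\sigma)\,(e_{d+1},0):\sigma\in\Sigma\}.
\]
Call $v$ \emph{marked} if all $\mu$ vertices of $M(v)$ are open, and a
\emph{leader} if it is both rich and marked. The set of leaders increases
with $x$ and commutes with the action of $G$.

A \emph{region} is a left coset of $G_{k+1}$; it consists of three
districts. Since $(e_{d+1},0)\in G_{k+1}\setminus G_k$, the set $M(v)$ lies
in the region of $v$ but outside its district. So the leaders in a region
depend only on the bits of that region, and the marks of a district's
vertices are independent of that district's bits.

The set $\Sigma$ is a Sidon set of the Erd\H os--Tur\'an kind \cite{ET}.
Indeed, the sum of its elements with indices $i,i'$ is less than
$4\mu^3<P$, and it determines $i+i'$ and $i^2+i'^2$, hence $\{i,i'\}$. So
each nonzero element of $\Z_P$ is a difference of elements of $\Sigma$ in
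at most one way. A common point of $M(u)$ and $M(v)$ corresponds to an
equation $v^{-1}u=(0,\sigma'-\sigma)$, and therefore
$|M(u)\cap M(v)|\le1$ for $u\ne v$. It follows that $r$ distinct vertices
are all marked with probability at most $2^{\binom r2}2^{-r\mu}$. For a
fixed subset $A$ of a district, the number $K(A)$ of marked vertices in $A$
thus satisfies
\begin{equation}\label{eq:marks}
\E K(A)^q\le C_q\bigl(1+2^{-\mu}|A|\bigr)^q .
\end{equation}

For $1\le\tau\le w^2$, a \emph{seed of intensity $\tau$} in a set of
vertices is a random subset that contains each vertex with probability
$\tau/w^2$, independently of the others and of $x$.

\begin{lemma}\label{lem:leaders}
At every scale the following hold.
\begin{enumerate}
\item Let $S$ be a seed of intensity $\tau$ in a district. For each fixed
$x$, each leader in the district lies outside $\Out(S)$ with probability at
most $e^{-\tau}$.
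\item The number of leaders in a district has $L^q$ norm at most $C_q$. A
region contains a leader with probability between $c$ and $1/2$.
\item There is a deterministic procedure, the \emph{search from $S$}, that
always returns the set of leaders in $\Out(S)$. When $S$ is a seed of
intensity $\tau$ in a district, its number of reads has $L^q$ norm at most
$C_q\tau m^{2/3}$.
\end{enumerate}
\end{lemma}
\begin{proof}
A rich vertex $v$ lies outside $\Out(S)$ only if $S$ misses $\In(v)$, which
has probability at most $(1-\tau/w^2)^{w^2}\le e^{-\tau}$. This proves
part 1.

By Lemma~\ref{lem:branch},
\[
\E\exp\frac{|S\cup\Out(S)|}{W^2}
\le\Bigl(1+\frac{\tau}{w^2}\cdot\frac4W\Bigr)^m\le e^{C\tau},
\]
and consequently
\begin{equation}\label{eq:out}
\bigl\|\,|S\cup\Out(S)|\,\bigr\|_q\le C_q\tau m^{2/3}.
\end{equation}

Let $Z$ be the set of rich vertices in the district. With $\tau=1$, the
first paragraph gives $|Z|\le2\,\E[\,|\Out(S)|\mid x]$, so
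$\|\,|Z|\,\|_q\le C_qm^{2/3}$. Applying \eqref{eq:marks} conditionally on
the bits of the district, we get $\|K(Z)\|_q\le C_q$. By
Lemma~\ref{lem:rich}, $\E K(Z)=2^{-\mu}\E|Z|$ lies between $c$ and $1/6$.
Hence $\Pr[K(Z)>0]\ge(\E K(Z))^2/\E K(Z)^2\ge c$, while a union bound over
three districts gives the upper bound $1/2$. This proves part 2.

The search first finds $\Out(S)$ breadth-first, with at most
$3|S\cup\Out(S)|$ reads. For each $v\in\Out(S)$ it then reads $M(v)$ until
it sees a $0$ or finishes. Given $S$ and the bits of the district, this
takes more than $i$ reads with probability at most $2^{-i}$. By Minkowski's
inequality and \eqref{eq:out}, the total for this step has norm at most
$C_q\tau m^{2/3}$. Finally, for each marked $v\in\Out(S)$ it explores
$\In(v)$ breadth-first, stopping if $w^2$ members have been found. This
takes at most $3w^2K(\Out(S))$ reads, which obeys the same bound by
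\eqref{eq:marks} and \eqref{eq:out}.
\end{proof}

When $S$ meets several districts, the search treats each one separately.

\subsection{Letting the input choose the seeds}

Let $J=\lceil0.95N\rceil$. For $0\le j\le J$, a \emph{block of depth $j$}
is a left coset of $G_{N-j}$. The blocks form a ternary tree under
inclusion. Let $r_j$ be the least integer with $3^{r_j-1}\ge(j+1)^2$. At
depth $j$ we work at scale
\[
k_j=N-j-r_j,
\]
which lies in $[N/25,N)$. Thus a block of depth $j$ consists of at least
$(j+1)^2$ regions and at most $9(j+1)^2$ districts. For such a block $B$,
let $\Lambda_B=\Lambda_B(x)$ be the set of its leaders at scale $k_j$.
Regions are independent, so Lemma~\ref{lem:leaders} gives
\begin{equation}\label{eq:Lambda}
\Pr[\Lambda_B=\emptyset]\le e^{-c(j+1)^2},\qquad
\bigl\|\,|\Lambda_B|\,\bigr\|_q\le C_q(j+1)^2 .
\end{equation}

For each $j<J$ let $S_j$ be a seed in $G_{N-j}$ of intensity $(j+1)^2$ at
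scale $k_j$. These sets are part of the definition of our function. We keep
them random during the analysis and fix them at the end. For any fixed
vertex $v$ of a block $B$ of depth $j$, the translate $vS_j$ is a seed in
$B$ of the same intensity.

We define the \emph{elected set} $L_B(x)\subseteq\Lambda_B(x)$ from the
leaves up. At depth $J$, put $L_B=\Lambda_B$. If $B$ has depth $j<J$, each
of its three children $B'$ casts the \emph{vote}
\[
\Lambda_B\cap\bigcup_{v\in L_{B'}}\Out(vS_j),
\]
where $\Out$ is taken at scale $k_j$. Then $L_B$ is the set of vertices
that lie in at least two votes. By induction, for every choice of the sets
$S_j$,
\begin{equation}\label{eq:equivariant}
L_B(x)\subseteq L_B(y)\ \text{ if }x\le y,\qquad\quad
L_{gB}(gx)=gL_B(x)\ \text{ for }g\in G .
\end{equation}

To \emph{evaluate} a block of depth $J$, read all of it. To evaluate a
block of depth $j<J$, evaluate two of its children chosen uniformly at
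random, and compute their votes by one search from $vS_j$ for each vertex
$v$ that they elect. If the two votes are equal, return their common value.
Otherwise compute the third vote in the same way and return the majority.
This procedure always returns $L_B$.

Call a depth $j<J$ \emph{faulty} for $x$ if some block $B$ of depth $j$ has
a child $B'$ such that either $\Lambda_{B'}=\emptyset$, or
$\Lambda_B\not\subseteq\Out(vS_j)$ for some $v\in\Lambda_{B'}$.

\begin{lemma}\label{lem:fault}
Depth $j$ is faulty with probability at most $Ce^{-cj^2}$. If none of the
depths $j,\dots,J-1$ is faulty, then at each block $B$ of these depths all
three votes equal $\Lambda_B$, and so $L_B=\Lambda_B$.
\end{lemma}
\begin{proof}
The sets $\Lambda_B$ depend on $x$ alone. Condition on $x$, apply part 1 of
Lemma~\ref{lem:leaders} to each seed $vS_j$, and average. This bounds the
probability by
\[
\sum_{B,B'}\Bigl(\Pr[\Lambda_{B'}=\emptyset]
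+e^{-(j+1)^2}\,\E\bigl[|\Lambda_{B'}|\,|\Lambda_B|\bigr]\Bigr).
\]
There are $3^{j+1}$ terms, so \eqref{eq:Lambda} and Cauchy--Schwarz give
the first claim. The second follows by induction from depth $J$: each child
elects the nonempty set $\Lambda_{B'}$, and the seed attached to any one of
its members reaches all of $\Lambda_B$.
\end{proof}

For a block $B$ of depth $j<J$, let $R_B$ be the total number of reads in
the searches from $vS_j$, over all children $B'$ and all
$v\in\Lambda_{B'}$. At depth $J$ let $R_B=n/3^J$. Since
$L_{B'}\subseteq\Lambda_{B'}$, evaluating $B$ takes at most $R_B$ reads
apart from the recursive calls.

\begin{lemma}\label{lem:work}
If $B$ has depth $j<J$, then $\|R_B\|_5\le C(j+1)^6(n/3^j)^{2/3}$.
\end{lemma}
\begin{proof}
Let $T$ be the number of reads in the search from a seed of intensity
$(j+1)^2$ in $B$. Summing Lemma~\ref{lem:leaders} over the districts of $B$
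gives $\|T\|_{10}\le C(j+1)^4(n/3^j)^{2/3}$. Given $x$, the variable $R_B$
is a sum of $\nu=\sum_{B'}|\Lambda_{B'}|$ terms, each with the conditional
law of $T$. By Minkowski's inequality,
$\E[R_B^5\mid x]\le\nu^5\,\E[T^5\mid x]$. Hence
$\|R_B\|_5\le\|\nu\|_{10}\|T\|_{10}$, and \eqref{eq:Lambda} completes the
proof.
\end{proof}

\subsection{The balanced function}

To obtain exact balance we compare $x$ with its bitwise complement
$\bar x$. Set
\[
\Phi_j(x)=\sum_{B\text{ of depth }j}\bigl(|L_B(x)|-|L_B(\bar x)|\bigr)
\quad(0\le j\le J),\qquad
\Phi_{J+1}(x)=\sum_{u\in G}(2x_u-1).
\]
Since $n$ is odd, $\Phi_{J+1}$ never vanishes. Let $f(x)=1$ if the first
nonzero term of $\Phi_0(x),\dots,\Phi_{J+1}(x)$ is positive, and $f(x)=0$
otherwise. By \eqref{eq:equivariant}, each $\Phi_j$ is increasing and
$G$-invariant. Raising the entries of a vector cannot lower it in
lexicographic order, so $f$ is monotone and $G$-invariant. Also
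$f(\bar x)=1-f(x)$, so $f$ is exactly balanced. All this holds for every
choice of the sets $S_j$.

The algorithm works in phases $i=0,1,\dots,J$. In phase $i$ it evaluates
every block of depth $i$, for both $x$ and $\bar x$, and it stops if
$\Phi_i\ne0$. If it has not stopped after phase $J$, it reads the whole
input. It makes no errors.

Let $Q_1$ be the least $j\ge0$ such that no depth in $[j,J)$ is faulty for
$x$ or for $\bar x$. Let $Q_2$ be the least $j$ with $\Phi_j\ne0$, and let
$Q=\max(Q_1,Q_2)\le J+1$. These variables depend on $x$ and the sets $S_j$,
but not on the coins of the algorithm.

\begin{lemma}\label{lem:ties}
For $0\le j\le J$ we have $\Pr[Q>j]\le C3^{-j/2}$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:fault} gives $\Pr[Q_1>j]\le Ce^{-cj^2}$. For each region $D$
at scale $k_j$, let $\xi_D$ be its number of leaders for $x$ minus its
number of leaders for $\bar x$. If $Q_1\le j<Q_2$, then
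$\sum_D\xi_D=\Phi_j=0$.

There are at least $3^j$ variables $\xi_D$, and they are independent,
identically distributed and symmetric about $0$. The events ``$D$ has a
leader for $x$'' and ``$D$ has no leader for $\bar x$'' are both increasing
in $x$. Increasing events are positively correlated \cite{Harris}, so
Lemma~\ref{lem:leaders} gives $\Pr[\xi_D\ne0]\ge c$.

Condition on all the $|\xi_D|$, and let $\nu$ be the number that are
nonzero. By the Erd\H os--Littlewood--Offord inequality \cite{Erdos}, the
sum vanishes with probability at most
$2^{-\nu}\binom{\nu}{\lfloor\nu/2\rfloor}\le C(\nu+1)^{-1/2}$. As $\nu$ is
binomial, $\E[1/(\nu+1)]\le1/\E\nu\le C3^{-j}$, and Jensen's inequality
finishes the proof.
\end{proof}

The different depths use the same input bits, so faults, ties and costs are
not independent. We separate them by H\"older's inequality.

\begin{lemma}\label{lem:total}
Averaged over the input, the coins and the sets $S_j$, the algorithm reads
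at most $Cn^{2/3}$ bits.
\end{lemma}
\begin{proof}
Fix $x$ and the sets $S_j$. Only phases $i\le Q$ take place. By
Lemma~\ref{lem:fault}, a block whose depth is in $[Q,J)$ evaluates only its
two randomly chosen children. So in any one phase, a given block of depth
$j>Q$ is evaluated for $x$ with probability at most $(2/3)^{j-Q}$. For
$j\le Q$ this bound holds trivially. The evaluations for $\bar x$ have the
same expected cost as those for $x$. The expected number of reads is
therefore at most
\[
2\sum_{j=0}^J\Bigl(\frac23\Bigr)^j\sum_{B\text{ of depth }j}
\E\Bigl[(Q+1)\Bigl(\frac32\Bigr)^QR_B\Bigr]+n\Pr[Q>J].
\]
Since $(3/2)^{5/4}<\sqrt3$, Lemma~\ref{lem:ties} shows that
$\|(Q+1)(3/2)^Q\|_{5/4}\le C$. By H\"older's inequality and
Lemma~\ref{lem:work}, the displayed quantity is at most
\[
Cn^{2/3}\sum_{j<J}(j+1)^6\Bigl(\frac2{3^{2/3}}\Bigr)^j
+Cn\Bigl(\frac23\Bigr)^J+Cn\,3^{-J/2}.
\]
The sum is bounded because $2<3^{2/3}$. The other two terms are
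$O(n^{0.65})$, because $J\ge0.95N$ and $0.95\log_3(3/2)>0.35$.
\end{proof}

Now fix sets $S_j$ for which the expected number of reads is at most
$Cn^{2/3}$. Running the algorithm on $gx$, for a uniformly random $g\in G$,
still computes $f(x)$ and reads all bits with equal probability. This
probability is at most $Cn^{-1/3}$, which proves part 1 of
Theorem~\ref{thm:upper}.

\medskip\noindent\textbf{Remark:}
For nonmonotone functions the corresponding recursion would be
$T(n)=2T(n/3)+O(n^{1/2})$. Since $2>3^{1/2}$, the method does not remove
the logarithm in that case.

\subsection{Unbalanced functions and biased bits}\label{sec:other}

Given integers $1\le\beta\le n$, choose $N\ge0$ with
$3^N\le n/\beta<3^{N+1}$. Take the AND of $\beta$ copies of the function
from part 1, on disjoint sets of $3^N$ bits. It equals $1$ with probability
$2^{-\beta}$. Evaluate the copies in uniformly random order, stopping at
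the first $0$. A given copy is reached with probability at most $2/\beta$,
independently of its own bits. Hence
\[
\delta\le\frac2\beta\cdot C\Bigl(\frac n{3\beta}\Bigr)^{-1/3},
\]
which proves part 2. The same argument, applied to the balanced nonmonotone
function of \cite{BSW} with revealment $O(\sqrt{\log n/n})$, gives
$\delta=O(\sqrt{\log(2n/\beta)/(n\beta)})$.

For part 3, replace each of the $3^N$ inputs of the function from part 1 by
the OR of $s$ new bits. The result is monotone and transitive. Since
$(1-p)^s=1/2$, the ORs are independent fair bits, so the function is
balanced. It can be evaluated with $Cs\,3^{2N/3}=Cs^{1/3}n^{2/3}$ reads on
average, and $s\le1/p$. This completes the proof of
Theorem~\ref{thm:upper}.

\section{Lower bound for unbalanced Boolean functions}\label{sec:lower}

The lower bound in \cite{BSW} counts the bits read by both of two
independent runs of an algorithm. We extend that argument to many runs.
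We may assume $\Pr[f=1]=2^{-\beta}\le1/2$. Give bit $i$ the price
$\delta_i$, so that the expected total price of the bits read is
$\lambda=\sum_i\delta_i^2>0$. Modify the algorithm so that it gives up
rather than let the total exceed $8\lambda$. By Markov's inequality, the
modified algorithm outputs $0$ with probability at least $3/8$.

Run it repeatedly on the same uniform input $x$, with fresh coins each
time. Condition on the first $j$ runs, and let $T$ be the set of bits they
read, so that $\sum_{i\in T}\delta_i\le8\lambda j$. Resampling the bits of
$x$ in $T$ produces a conditionally uniform input $y$. On $y$, the next run
would output $0$ without reading a bit of $T$ with probability at least
$3/8-8\lambda j$, and in that event it does the same on $x$. So for
$0\le j\le1/(64\lambda)$, run $j+1$ outputs $0$ with conditional
probability at least $1/4$. When $f(x)=1$ no run outputs $0$. Therefore
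\[
2^{-\beta}\le(3/4)^{1/(64\lambda)} .
\]
Since $\log_2(4/3)>0.4$, we get $n\delta^2\ge\lambda\ge1/(160\beta)$, which
is part 1 of Theorem~\ref{thm:lower}.

\section{Lower bound for unbalanced monotone Boolean functions}
\label{sec:monotone}

Write $\Pr_p$ for the measure under which the bits independently equal $1$
with probability $p$. We use two known facts. The first is the two-function
inequality of \cite[Section 3.3]{OSSS}. Let $f$ and $g$ take values in
$\{0,1\}$, and let a deterministic algorithm compute $g$. Then
\begin{equation}\label{eq:osss}
|\Cov_p(f,g)|\le\sum_i\Pr\nolimits_p[\text{bit $i$ is read}]\;I_i^p(f),
\end{equation}
where $I_i^p(f)$ is the probability that resampling bit $i$ changes $f$.
The second is the Margulis--Russo formula (see \cite{GS}). For monotone
$f$, the function $F(p)=\Pr_p[f=1]$ satisfies
\begin{equation}\label{eq:russo}
\sum_iI_i^p(f)=2p(1-p)F'(p)\le\tfrac12F'(p).
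\end{equation}
Combining such facts into a differential inequality is the method of
Duminil-Copin, Raoufi and Tassion \cite{DRT}. We control the revealment
only at $p=1/2$, and transfer it to nearby $p$ by a change of measure along
the run of the algorithm. Dewan and Muirhead \cite{DM} use a related
comparison, based on relative entropy.

Replacing $f(x)$ by $1-f(\bar x)$ if necessary, assume
$F(1/2)=2^{-\beta}$. Take a zero-error algorithm that never reads a bit
twice. Since $f$ is nonconstant, $n\delta\ge1$. Fix $p=1/2+\theta$ with
\[
0\le\theta\le\theta_0=\frac1{16\sqrt{n\delta}} .
\]
Let $\rho_t$ be the likelihood ratio of $\Pr_p$ to $\Pr_{1/2}$ for the
first $t$ bits read. Each read multiplies it by $1\pm2\theta$, and it is a
martingale under $\Pr_{1/2}$. Modify the algorithm so that it gives up as
soon as $\rho_t\notin(1/2,2)$, and let $T$ be its number of reads. Then
\[
\E_{1/2}(\rho_T-1)^2=4\theta^2\,\E_{1/2}\sum_{t=1}^T\rho_{t-1}^2
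\le16\,\theta^2n\delta\le\frac1{16}.
\]
So under $\Pr_{1/2}$ it gives up with probability at most $1/4$.

Let $g$ be the indicator that the modified algorithm outputs $0$ without
giving up. Then $\E_{1/2}\,g\ge1/4$. Since $\rho_T>1/2$ when $g=1$, we have
$\E_p\,g\ge1/8$. Since the likelihood ratio is less than $2$ just before
every read, each bit is read with probability at most $2\delta$ under
$\Pr_p$.

For each outcome of the coins, $g$ is a function of $x$ with $fg=0$, so
$|\Cov_p(f,g)|=F(p)\,\E_p[g\mid\text{coins}]$. Apply \eqref{eq:osss},
average over the coins, and use \eqref{eq:russo}. This gives
\[
\tfrac18F(p)\le\delta F'(p)\qquad\text{for }\ \tfrac12\le p\le\tfrac12+\theta_0 .
\]
Integrating $F'/F$ over this interval, and using $F\le1$, we find
\[
\beta\ln2\ge\frac{\theta_0}{8\delta}=\frac1{128\,n^{1/2}\delta^{3/2}} .
\]
As $(128\ln2)^{2/3}<20$, this proves part 2 of Theorem~\ref{thm:lower}.

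\end{document}
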